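\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Pair correlation beyond the asymptotic large sieve]{Pair correlation of primitive Dirichlet $L$-functions beyond the range of the asymptotic large sieve}
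\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandee, Lee, Liu and Radziwi\l\l\ evaluated the $q$-analogue $F(\alpha)$ of Montgomery's pair correlation function for $|\alpha|<2$, on the Generalized Riemann Hypothesis, and conjectured that $F(\alpha)\sim1$ for larger $|\alpha|$. On the same hypothesis we prove a pointwise lower bound of the conjectured order for $2\le|\alpha|<5/2$, and the explicit bound $F(\alpha)\ge 12/5-|\alpha|-o(1)$ for $2\le|\alpha|\le12/5$. It follows that the smoothed Barban--Davenport--Halberstam variance is $\gg XQ\log X$ for $X^{2/5+\epsilon}\le Q\le X^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Montgomery \cite{Mon} determined the pair correlation function $F(\alpha)$ of the zeros of $\zeta(s)$ for $|\alpha|<1$, on the Riemann Hypothesis, and conjectured that $F(\alpha)\sim 1$ for $|\alpha|\ge1$. Little is known at individual points of the latter range. Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} showed, on the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), that $F(\alpha)\ge\frac32-|\alpha|-o(1)$ for $1\le|\alpha|<\frac32$.

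\"Ozl\"uk \cite{Oz} found that averaging over Dirichlet characters and their moduli doubles Montgomery's range. Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR} proved this for primitive characters, using the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. In this paper we go beyond the doubled range. We assume GRH throughout.

Let $\Phi$ be a real smooth function with compact support in $(0,\infty)$, and let $\hP$ be its Mellin transform. Let $W\ge0$ be smooth with compact support in $(1,2)$. Neither function vanishes identically. Writing $\frac12+i\gamma_\chi$ for the non-trivial zeros of $L(s,\chi)$, put
\begin{align*}
N_\Phi(Q)&=\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\md q}\ \sum_{\gamma_\chi}|\hP(i\gamma_\chi)|^2,\\
F_\Phi(Q^\alpha;W)&=\frac1{N_\Phi(Q)}\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\md q}\Big|\sum_{\gamma_\chi}\hP(i\gamma_\chi)Q^{i\gamma_\chi\alpha}\Big|^2 ,
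\end{align*}
where the star restricts to primitive characters. The main result of \cite{CLLR}, their Theorem 2, evaluates $F_\Phi$ for $|\alpha|\le2-\epsilon$. In particular $F_\Phi\sim1$ for $1\le|\alpha|\le2-\epsilon$, and they conjecture that this persists for $|\alpha|\ge2$.

They deduced that at least $11/12$ of the zeros are simple. This proportion was raised to $0.9322$ by Sono \cite{Sono}, to $0.9350$ by Chirre, Gon\c calves and de Laat \cite{CGL}, and to $0.93508$ by Xu \cite{Xu}. Integrals of $F_\Phi$ over intervals beyond $2$ were bounded in \cite{QH,CMR}. The arithmetic input in all of these works is the formula for $|\alpha|<2$. We know of no earlier pointwise lower bound for $|\alpha|\ge2$ other than $F_\Phi\ge0$.

\begin{theorem}\label{thm}
Assume GRH, and let $\epsilon>0$. For all sufficiently large $Q$ we have
\begin{align}
F_\Phi(Q^\alpha;W)&\ge\tfrac{12}5-|\alpha|-\epsilon&&\text{for }\ 2\le|\alpha|\le\tfrac{12}5,\label{thma}\\
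F_\Phi(Q^\alpha;W)&\ge c(\epsilon)&&\text{for }\ 2\le|\alpha|\le\tfrac52-\epsilon,\label{thmb}
\end{align}
where $c(\epsilon)>0$ depends only on $\epsilon$.
\end{theorem}

Thus the conjectured order of magnitude holds from below for half a unit beyond the known range, just as \cite{GGOS} gives for $\zeta(s)$. We do not prove the conjectured asymptotic formula, and we claim no new numerical proportion of simple zeros.

The explicit formula turns Theorem \ref{thm} into a statement about primes. For functions of primitive characters, write
$$
\langle f,g\rangle=\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\md q}f(\chi)\overline{g(\chi)},
\qquad\text{and let}\qquad
\cP(\chi)=\sum_n\frac{\Lambda(n)\chi(n)\Phi(n/X)}{\sqrt n}.
$$

\begin{Proposition}\label{prop1}
Assume GRH, and let $X=Q^\alpha$ with $\alpha\ge2$. Then \eqref{thma} and \eqref{thmb} hold with $\langle\cP,\cP\rangle/N_\Phi(Q)$ in place of $F_\Phi(Q^\alpha;W)$.
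\end{Proposition}

With $\Phi_0(x)=\Phi(x)/\sqrt x$, this has the following consequence for moduli below the square root.

\begin{corollary}\label{cor}
Assume GRH, and let $\epsilon>0$. For large $X$ and $X^{2/5+\epsilon}\le Q\le X^{1/2}$,
$$
\sum_{q\le Q}\ \sum_{\substack{a\md q\\(a,q)=1}}\bigg|\sum_{n\equiv a\md q}\Lambda(n)\Phi_0\Big(\frac nX\Big)-\frac X{\varphi(q)}\int_0^\infty\Phi_0(x)\,dx\bigg|^2\gg XQ\log X .
$$
\end{corollary}

We start from the inequality $\langle\cP,\cP\rangle\ge|\langle\cP,\cB\rangle|^2/\langle\cB,\cB\rangle$, where $\cB$ is built from a Selberg-type approximation to $\Lambda$. This is the method of Goldston \cite{Gol}, used also in \cite{FG,GGOS,HS}. For $X>Q^2$ the level of the approximation has to exceed $Q$. The mixed term $\langle\cP,\cB\rangle$ is then a sum of Kloosterman fractions, and a direct use of GRH gives an error as large as the main term.

Most of the paper is spent on saving a power in this error (Proposition \ref{prop2}). The central step is Lemma \ref{bilinear}. There we divide the circle into short arcs and choose a reduced basis of $\mathbb Z^2$ for each arc. The bilinear sum then becomes a product of three matrices whose entries depend only on $2\times2$ determinants. Two of the matrices are controlled by GRH, and the third by Young's large sieve for rationals \cite{Young}. The use of a determinant as a modulus is familiar from Friedlander and Iwaniec \cite{FI}.

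\section{Lemmas}

All moduli, lengths and Mellin variables below are at most a fixed power of $Q$. We write $A\prec B$ if $A\ll_\varepsilon Q^\varepsilon B$ for every $\varepsilon>0$. A \emph{test function} is a smooth function supported in a fixed compact set, each of whose derivatives is $\prec1$. In one variable the support lies in $(0,\infty)$. We put $e(x)=e^{2\pi ix}$ and $\tilde w(\xi)=\int w(x)e(-x\xi)\,dx$, and $c_h(x)$ is the Ramanujan sum.

By \emph{separating variables} we mean removing smooth functions of products and quotients of dyadically localized variables by Mellin inversion. This costs a factor $\prec1$ and twists each variable $n$ by some $n^{i\tau}$ with $\tau\prec1$. Rapidly decaying tails are discarded without comment.

Let $E\ge1$. We say that a sequence $(\gamma_n)_{n\ge1}$ has \emph{type $(N,E)$} if it is supported on $n\asymp N$, if $\gamma_n\prec1$, and if
\begin{equation}\label{type}
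\sum_n\gamma_{gn}\psi(n)n^{it}\prec\Big(\frac Ng\Big)^{1/2}\bigg(1+1_{\psi\text{ principal}}\frac{\min(E,N/g)^{1/2}}{1+|t|}\bigg)
\end{equation}
for all $g\ge1$, all real $t$ and all Dirichlet characters $\psi$. We set $\gamma_n=0$ for $n\le0$, and sometimes write $\gamma(n)$ for $\gamma_n$.

\begin{lemma}\label{types}
Restricted to any interval on which $n\asymp N$, the functions $1$, $\Lambda$ and the indicator of the primes have type $(N,N)$, while $\mu(n)$ and $\mu(n)n/\varphi(n)$ have type $(N,1)$.

The type of a sequence is preserved on multiplying by $1_{(n,c)=1}$, by $n^{i\tau}$ with $\tau\prec1$, or by a test function of $n/N$. If $\gamma$ and $\gamma'$ have types $(N,E)$ and $(N',E')$, then $(\gamma_{gn})_n$ has type $(N/g,E)$ and $\gamma*\gamma'$ has type $(NN',EE')$.
\end{lemma}

\begin{proof}
The first assertion follows from Perron's formula and the standard GRH bounds for $L$, $1/L$ and $L'/L$ on $\mathrm{Re}\,s=\frac12+\varepsilon$. The others are immediate, except for the last. For that, suppose $g\mid nn'$, and put $g_1=(n,g)$ and $g_2=g/g_1$. Then $n=g_1m$ with $(m,g_2)=1$, and $n'=g_2m'$. For each factorization $g=g_1g_2$ the sum is therefore a product of two sums of the form \eqref{type}.
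\end{proof}

\begin{lemma}\label{fractions}
Let $\gamma$ and $b$ have types $(Y,Y)$ and $(H,E)$. Let $(a,k)=1$, let $z$ be real, and put $T=1+|z|Y/H$. Then
$$
\sum_x\sum_{(h,k)=1}\gamma_xb_h\,e\Big(\frac{ax\bar h}k+\frac{zx}h\Big)\prec(kTYH)^{1/2}+\frac{Y(HE)^{1/2}}k .
$$
\end{lemma}

\begin{proof}
On the support of the sum we have $e(zx/h)=\int\omega(t)(x/h)^{it}dt$, where $\omega(t)\ll_B T^{-1/2}(1+|t|/T)^{-B}$ by the second derivative test and integration by parts. Fix $g=(x,k)$ and expand the additive character in characters modulo $k/g$. The Gauss sums are at most $k^{1/2}$, so the non-principal characters give the first term. The principal character has Gauss sum at most $1$ and weight $1/\varphi(k/g)$. For each $t$ it contributes
$$
\prec (YH)^{1/2}+\frac{Y(HE)^{1/2}}{k(1+|t|)} .
$$
Integrating against $|\omega|$ completes the proof.
\end{proof}

\begin{lemma}\label{congruence}
Let $\gamma,\gamma'$ have type $(N,E)$, and let $j\ge1$ and $T\gg1$. There are numbers $R_j(t)\ge0$, indexed by the reduced classes $t$ modulo $j$, such that $\sum_tR_j(t)^2\prec N^2$ and the following holds. Let $\Psi$ be a test function composed with a linear map of norm $\ll T$. Suppose that its support meets the region $s,s'\asymp1$ in area $\ll1/T$. Then
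$$
\sum_{n'\equiv tn\md j}\gamma_n\overline{\gamma'_{n'}}\,\Psi\Big(\frac nN,\frac{n'}N\Big)\prec R_j(t)+\frac{NE}{jT}.
$$
\end{lemma}

\begin{proof}
Cut $\Psi$ off smoothly to $s,s'\asymp1$. In the coordinates $\log(s/s')$ and $\log s'$, a derivative in the first coordinate costs $T$, and a derivative in the second costs $1$. Hence $\Psi$ is an integral of $(s/s')^{i\tau}s'^{\,i\tau'}$ against a function which is $\prec\omega$, where
$$
\omega(\tau,\tau')=T^{-1}(1+|\tau|/T)^{-2}(1+|\tau'|)^{-2}.
$$
Fix $g=(n,j)=(n',j)$, and detect the congruence by characters $\psi$ modulo $j/g$. By \eqref{type}, the principal character contributes $\prec N/j+NE/(jT)$ after integration. For given $\tau,\tau'$, the other characters contribute
$$
r_g(t;\tau,\tau')=\frac1{\varphi(j/g)}\sum_{\psi\ne\psi_0}\psi(t)C_\psi,\qquad C_\psi\prec N/g .
$$
Orthogonality gives $\sum_t|r_g|^2\prec N^2/g$. Take $R_j(t)=N/j+\sum_{g\mid j}\iint\omega|r_g|$ and apply Minkowski's inequality.
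\end{proof}

The next lemma is a simple case of the asymptotic large sieve. Its proof is the complementary divisor argument of \cite{CIS,CLLR}.

\begin{lemma}\label{als}
Let $\gamma,\gamma'$ have type $(Z,Q^{1/2})$ with $Z\ll Q^{9/5}$, and let $w$ be a test function. For either choice of sign,
$$
\sum_q\frac{w(q/Q)}{\varphi(q)}\sum_{x\ne\pm x'}\gamma_x\overline{\gamma'_{x'}}\sumstar_{\chi\md q}\chi(x)\bar\chi(\pm x')\prec ZQ^{9/10}.
$$
\end{lemma}

\begin{proof}
For $(xx',q)=1$ the character sum is $\sum_{cd=q}\mu(c)\varphi(d)1_{d\mid x\mp x'}$. Put $C=Q^{1/10}$. For $c>C$ we add and subtract the diagonal and use characters modulo $d$. These terms are
$$
\prec\sum_{c>C}\sum_{d\ll Q/c}\frac{\varphi(d)Z+ZQ^{1/2}}{\varphi(cd)}\prec ZQ^{9/10}.
$$
For $c\le C$ write $\varphi(d)/\varphi(cd)=\varphi(c)^{-1}\sum_{\ell\mid(c,d)}\mu(\ell)/\ell$. Absorb the condition $(xx',c)=1$ into the sequences, and remove $(x,d)=1$ by summing $\mu(g)$ over $g\mid(x,d)$. Put $x\mp x'=de$, so that $0<|e|\ll cZ/Q$. The remaining conditions are $g\mid(x,x')$ and $x/g\equiv\pm x'/g\md{\ell|e|}$, and the weight is $w(c(x\mp x')/(eQ))$.

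By Lemma \ref{congruence} with $T=cZ/(|e|Q)$, the sum over $x,x'$ is $\prec(Z/g)(1+Q^{1/2}/|e|)$. The total is $\prec Z(CZ/Q+Q^{1/2})$.
\end{proof}

For $\bu,\bv\in\mathbb Z^2$ and $\lambda\ge1$, put
$$
\bu\wedge\bv=u_1v_2-u_2v_1,\qquad |\bu|_\lambda=\max(|u_1|/\lambda,\ \lambda|u_2|).
$$
A vector is primitive if its coordinates are coprime. We write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms of a matrix.

\begin{lemma}\label{gram}
Let $\gamma$ have type $(N,E)$, where $N=UV$, and put $\gamma^{(g)}(n)=\gamma(n)1_{g\mid n}$. Let $\Omega$ be a test function on $\mathbb R^2$. Consider the matrix
$$
\Gamma(\bu,\bu')=\sum_{\bv\in\mathbb Z^2}\Omega\Big(\frac{v_1}{\lambda V},\frac{\lambda v_2}V\Big)\gamma^{(g)}(\bu\wedge\bv)\overline{\gamma^{(g)}(\bu'\wedge\bv)},
$$
indexed by primitive vectors with $|\bu|_\lambda,|\bu'|_\lambda\ll U$. Then $\Gamma=D+O$, where
$$
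\|D\|\prec(V^2+NE)/g,\qquad \|O\|_\HS\prec\lambda NU/g .
$$
\end{lemma}

\begin{proof}
A row vanishes unless $|\bu|_\lambda\asymp U$, so we keep only such vectors. The solutions $\bv$ of $\bu\wedge\bv=n$ form a coset of $\mathbb Z\bu$, and $O(1+V/U)$ of them occur in the sum. The diagonal entries are therefore $\prec(N+V^2)/g$. Also $\Gamma(\bu,-\bu)=0$.

Now let $j=|\bu\wedge\bu'|\ne0$. The pairs $(n,n')=(\bu\wedge\bv,\bu'\wedge\bv)$ form a lattice of index $j$. Both projections of this lattice are onto $\mathbb Z$, so it is $\{n'\equiv tn\md j\}$ for some reduced class $t$. We have $\bv=\pm(n\bu'-n'\bu)/j$. So the weight is $\Omega$ composed with a linear map of $(n/N,n'/N)$ of norm $\ll T$ and determinant $\pm T$, where $T=U^2/j$. Applying Lemma \ref{congruence} to $(\gamma_{gn})_n$, with modulus $j/(g,j)$, gives
\begin{equation}\label{entry}
\Gamma(\bu,\bu')\prec R(j,t)+\frac{NE\,(g,j)}{gU^2},\qquad\text{where}\quad \sum_{t\md j}R(j,t)^2\prec\frac{(g,j)N^2}{g^2}.
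\end{equation}
Given $\bu$ and $j\ll U^2$, there are $O(1)$ vectors $\bu'$. By Schur's test, the second term of \eqref{entry} has operator norm $\prec NE/g$. We put it in $D$, together with the diagonal.

It remains to count the pairs $\bu,\bu'$ which give the same $(j,t)$. The vectors $\mathbf a=(u_2,u_2')$ and $\mathbf b=(u_1,u_1')$ form a basis of the lattice, with $|\mathbf a|\ll U/\lambda$ and $|\mathbf b|\ll U\lambda$. In particular $|\mathbf a|\gg j/(U\lambda)$. A lattice of index $j$ has $O(1+\varrho^2/j)$ primitive vectors of length at most $\varrho$, and each $\mathbf a$ allows $O(U\lambda/|\mathbf a|)$ choices of $\mathbf b$. Summing dyadically, the number of pairs is $\ll\lambda^2U^2/j$. Hence
$$
\|O\|_\HS^2\prec\sum_{j\ll U^2}\frac{\lambda^2U^2}j\cdot\frac{(g,j)N^2}{g^2}\prec\Big(\frac{\lambda NU}g\Big)^2. \qedhere
$$
\end{proof}

For squarefree $f$ and primitive $\bu$, define a function on $\prod_{p\mid f}\mathbb P^1(\mathbb F_p)$ by
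$$
\be_f(\bu)(L)=\prod_{p\mid f}\Big(1_{\bu\bmod p\,\in L_p}-\frac1{p+1}\Big).
$$
For the counting measure, the inner product of $\be_f(\bu)$ and $\be_f(\bu')$ is $\prod_{p\mid f}(1_{p\mid\bu\wedge\bu'}-\frac1{p+1})$. Let $\mathbf L(\bu,\bu')$ be the sum of these inner products over squarefree $f\asymp F$. This kernel is positive semidefinite, is invariant under $SL_2(\mathbb Z)$, and has rank $\ll F^2$.

\begin{lemma}\label{sieve}
On the primitive vectors with $|\bu|_\lambda\ll U$ we have $\|\mathbf L\|\prec F+U^2/F$.
\end{lemma}

\begin{proof}
Young's large sieve for rationals \cite{Young} states that
\begin{equation}\label{young}
\sum_{f\le F}\ \sumstar_{\chi\md f}\Big|\sum_{\substack{ab\le N\\(a,b)=1}}z_{a,b}\chi(a)\bar\chi(b)\Big|^2\ll_\varepsilon(F^2+N)^{1+\varepsilon}\sum|z_{a,b}|^2
\end{equation}
for arbitrary complex $z_{a,b}$.

Let $Z$ be a function on $\mathbb P^1(\mathbb F_p)$. Its squared distance from the constants is at most its squared distance from its own mean on $\mathbb F_p^\times$. The latter is
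$$
\ll\frac1p\sum_{\chi\ne\chi_0}\Big|\sum_{a\in\mathbb F_p^\times}Z(a)\chi(a)\Big|^2+|Z(0)|^2+|Z(\infty)|^2+\frac1{p^2}\Big|\sum_LZ(L)\Big|^2 .
$$
Taking the tensor product of these inequalities over $p\mid f$, we get
$$
\sum_{f\asymp F}\mu^2(f)\Big\|\sum_\bu z_\bu\be_f(\bu)\Big\|^2\prec\sum_{f_1f_2f_3f_4\asymp F}\frac1{f_1f_4^2}\ \sumstar_{\chi\md{f_1}}\Big|\sum_{f_2\mid u_1,\ f_3\mid u_2}z_\bu\chi(u_1)\bar\chi(u_2)\Big|^2 .
$$
The four vectors with $u_1u_2=0$ may be omitted, since $\mathbf L(\bu,\bu)\ll F$, and we may fix the signs of $u_1,u_2$. Fix $f_2,f_3,f_4$ and apply \eqref{young} with $a=|u_1|/f_2$ and $b=|u_2|/f_3$. The result is
$$
\prec f_4^{-1}\Big(F+\frac{U^2}F\Big)\sum_{f_2\mid u_1,\ f_3\mid u_2}|z_\bu|^2,
$$
and the divisor bound finishes the proof.
\end{proof}

\section{A sum of Kloosterman fractions}

For $(q,h)=1$ put
$$
\cE(x,h,q)=e\Big(\frac{x\bar q}h\Big)-\frac{c_h(x)}{\varphi(h)} .
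$$
This has mean zero over the reduced classes $q$ modulo $h$, and it is unchanged when a common factor of $x$ and $h$ is cancelled. For a test function $w$, let
$$
\cT(\gamma,b)=\sum_{x,h}\gamma_xb_h\sum_{(q,h)=1}w(q/Q)\,\cE(x,h,q).
$$
When $h\asymp H$ and $x\asymp QH$, Lemma \ref{fractions} leads to the bound $Q^{2+\varepsilon}H$. We need to improve on this by a power.

\begin{Proposition}\label{prop2}
Fix a small $\eta>0$ and an integer $r\ge0$. Let $X\ge Q^2$ and $XM\asymp QH$. Let $\gamma$ be the convolution of $\Lambda(n)w_1(n/X)$, where $w_1$ is a test function, with a sequence of type $(M,M)$.

Let $b=b^\flat*\pi_1*\dots*\pi_r$. Here the $\pi_i$ have types $(P_i,P_i)$ and are supported on disjoint sets of primes, $P=P_1\cdots P_r$, and $b^\flat$ has type $(H/P,1)$. Suppose that either
\begin{enumerate}
\item[(a)] $r=0$ and $H\le Q^{7/5-\eta}$, or
\item[(b)] $H\le Q^{3/2-\eta}$, $\ Q^{1/2-\eta}\le P\le Q^{1/2}$, and $P_i\le Q^{\eta/10}$ for all $i$.
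\end{enumerate}
Then $\cT(\gamma,b)\prec Q^{2-\delta}H$ for some $\delta=\delta(\eta)>0$.
\end{Proposition}

By conjugation the same bound holds with $\cE(-x,h,q)$. Throughout this section $\nu=\eta/10$, and $\delta$ is sufficiently small in terms of $\nu$. Put $S=H/Q$. In both cases
\begin{equation}\label{sizes}
1\ll S\le Q^{1/2-\eta},\qquad (HP)^{1/2}\le Q^{1-\eta/2}.
\end{equation}

Let $y=SQ^\nu$ and $z=X/y^2$. On $n\asymp X$, Vaughan's identity \cite[\S13.4]{IK} reads
$$
\Lambda=\mu_{\le y}*\log-\mu_{\le y}*\Lambda_{\le z}*1+\mu_{>y}*\Lambda_{>z}*1 .
$$
Take smooth dyadic partitions and separate variables. By Lemma \ref{types}, it is enough to treat $\gamma=a*\alpha$, where $a$ has type $(Z,Z)$ with $Z\asymp QH/N$, and one of the following holds.
\begin{enumerate}
\item[(I)] $\alpha_n=v(n/N)$ for a test function $v$, and $N\gg SQ^\nu$.
\item[(II)] $\alpha$ has type $(N,1)$, and $SQ^\nu\ll N\ll S^2Q^{2\nu}$.
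\end{enumerate}

\subsection{Sums of the first kind}

Put
$$
D_h(y)=\sum_{q\equiv y\md h}w(q/Q)-\frac1{\varphi(h)}\sum_{(q,h)=1}w(q/Q).
$$
Poisson summation in $n$ gives
$$
\cT=N\sum_{x,h}a_xb_h\sum_{k\in\mathbb Z}\tilde v\Big(-\frac{kN}h\Big)\sum_{\substack{y\md h,\ (y,h)=1\\ ky\equiv x\md h}}D_h(y).
$$
The term $k=0$ vanishes, and we may suppose that $|k|\prec H/N$. The subtracted mean in $D_h$ differs from $Q\tilde w(0)/h$ by $\prec1/H$. We replace it by that value, at a total cost $\prec H(Z+H)$.

Remove the condition $(y,h)=1$ by summing $\mu(g_1)$ over $g_1\mid(y,h)$, and put $g_2=(k,h/g_1)$. Then $h=g_1g_2h'$, $x=g_1g_2x'$ and $k=g_2k'$, with $(h',k')=1$. The sum over $y$ becomes
$$
\sum_{q'\equiv x'\overline{k'}\md{h'}}w\Big(\frac{g_1q'}Q\Big)-\frac{Q\tilde w(0)}{g_1h'}
=\frac{Qg_2}h\sum_{s\ne0}\tilde w\Big(\frac{sQg_2}h\Big)e\Big(-\frac{sx'\overline{h'}}{k'}+\frac{sx'}{k'h'}\Big),
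$$
by Poisson summation and reciprocity. Here we may take $|s|\prec S/g_2$.

Divide $s$ dyadically, separate variables, and apply Lemma \ref{fractions} with modulus $|k'|$ to the variables $|s|x'$ and $h'$. We have $Y\prec H^2/(Ng_1g_2^2)$ and $|k'|T\prec H/(Ng_2)$. For each $k'$ the sum over $s,x',h'$ is thus
$$
\prec\frac{H^2}{Ng_1g_2^2}\Big(1+\frac{(HP)^{1/2}}{|k'|}\Big).
$$
Multiply by $NQg_2/H$ and sum over $k',g_1,g_2$. Using \eqref{sizes}, we obtain
$$
\cT\prec\frac{QH^2}N+QH(HP)^{1/2}+H^2\ll Q^{2-\nu}H .
$$

\subsection{A bilinear estimate}

In the following lemma all the parameters are arbitrary.

\begin{lemma}\label{bilinear}
Let $\alpha$ and $b$ have types $(N,1)$ and $(K,E)$, let $w$ be a test function, and let $\ell\ge1$ and $F\gg1$. Put
$$
H=FK,\qquad S=H/Q,\qquad U=(NF/S)^{1/2},\qquad V=(NS/F)^{1/2},
$$
and suppose that $F\ll U\ll Q$. Let
$$
Y_f(n)=\sum_{\substack{k,x,q:\ \ell\mid q\\(q,fk)=(x,kq)=1}}b_k\,\alpha_x\,w(q/Q)\,e\Big(\frac{nx\bar q}{fk}\Big).
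$$
Then
$$
\sum_{f\asymp F}\mu^2(f)\sum_{\substack{1\le n\ll QH/N\\(n,f)=1}}|Y_f(n)|\prec\ell\,Q^2H\rho^{1/2},
\qquad\text{where}\quad \rho=(S+U)\Big(\frac FN+\frac{V+EF}Q\Big).
$$
\end{lemma}

\begin{proof}
Put $\Delta=N/(QK)$, $R=\Delta^{-1/2}$ and $Z=QH/N=FR^2$. Then
$$
Q=RU,\qquad K=RV,\qquad N=UV,\qquad R\gg1 .
$$

\emph{Step 1: passing to vectors.} For a primitive vector $\bv=(y,k)$, define
$$
\Theta_f(\bv)=\sum_{\substack{\bu=(z,q)\text{ primitive}\\ \ell\mid q,\ (\bv\wedge\bu,\,k)=1}}\alpha(\bv\wedge\bu)\,w(q/Q)\,\be_f(\bu).
$$
Let $L_i$ be the line $z+iq\equiv0\md f$. We claim that for $(n,f)=1$,
\begin{equation}\label{identity}
Y_f(n)=\sum_kb_k\sum_{\substack{y\md{fk}\\(y,k)=1}}e\Big(\frac{ny}{fk}\Big)\Theta_f((y,k))(L_0).
\end{equation}
To see this, expand $\be_f(\bu)(L_0)$ as a combination of the functions $1_{f'\mid z}$ with $f'\mid f$. The substitution $(y,z)\mapsto(y+f'k,z+f'q)$ shows that the term belonging to $f'$ has period $f'k$ in $y$. So it contributes nothing unless $f'=f$.

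For $f'=f$, put $x=yq-kz$. The conditions on $y,z$ then say exactly that $(q,fk)=(x,kq)=1$ and $y\equiv x\bar q\md{fk}$. This proves \eqref{identity}.

Let $\phi\ge0$ be a fixed smooth function of integral $1$, supported in a sufficiently small neighbourhood of $0$. Put
$$
G_f(\xi)=\sum_{\bv=(y,k)\text{ primitive}}b_k\,\phi\Big(\frac{y/k-\xi}\Delta\Big)\Theta_f(\bv).
$$
The function $G_f(\xi)(L_0)$ has period $f$. For $n\ll Z$, its Fourier coefficient of index $-n$ is the right side of \eqref{identity} times a factor of size $\asymp\Delta/f\asymp1/Z$. Moreover $G_f(\xi+i)(L_0)=G_f(\xi)(L_i)$, and the lines $L_i$ with $0\le i<f$ are distinct. Parseval's identity therefore gives
$$
\sum_{\substack{n\ll Z\\(n,f)=1}}|Y_f(n)|^2\ll\frac{Z^2}F\int_0^1\|G_f(\xi)\|^2d\xi .
$$
By Cauchy's inequality, the square of the sum in the lemma is
\begin{equation}\label{cauchy}
\ll Z^3I,\qquad\text{where}\quad I=\int_0^1\sum_{f\asymp F}\mu^2(f)\|G_f(\xi)\|^2d\xi .
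\end{equation}

Remove the condition $(\bv\wedge\bu,k)=1$ by M\"obius inversion. Then $I^{1/2}\le\sum_gI_g^{1/2}$. Here $I_g$ is defined like $I$, but without that condition, and with $\alpha^{(g)},b^{(g)}$ in place of $\alpha,b$. Its integrand has period $1$.

\emph{Step 2: changing basis.} Give $\mathbb R^2$ the norm
$$
\|(y,k)\|_\xi^2=R^2(y-k\xi)^2+k^2/R^2,
$$
for which $\mathbb Z^2$ has covolume $1$. The vectors that occur satisfy $\|\bv\|_\xi\ll V$. They also satisfy $\|\bu\|_\xi\ll U$, because $|z-q\xi|\ll N/K+Q\Delta$. Finally, $\|(1,0)\|_\xi=R$.

Call a basis $\mathbf a_1,\mathbf a_2$ of $\mathbb Z^2$ with $\mathbf a_1\wedge\mathbf a_2=1$ \emph{good} for $(\xi,\lambda)$ if $\|\mathbf a_1\|_\xi\ll1/\lambda$ and $\|\mathbf a_2\|_\xi\ll\lambda$. For each $\xi$, a reduced basis is good for some power of two $\lambda$ with $1\le\lambda\ll R$. Adding multiples of $\mathbf a_1$ to $\mathbf a_2$ then gives $\gg\lambda^2$ good bases.

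Write $\mathbf a_i=(y_i,k_i)$. For a good basis, $\mathbf a_1\wedge\mathbf a_2=1$ forces $|k_1|\gg R/\lambda$ or $|k_2|\gg R\lambda$. In either case, for given $\lambda$, the basis is good only for $\xi$ in an interval of length $O(\Delta)$.

We now unfold the integral by the maps $(y,k)\mapsto(y+k,k)$. The orbit of a basis is determined by the coordinate vector $\bp=(k_2,-k_1)$ of $(1,0)$. Hence
\begin{equation}\label{unfold}
I_g\ll\sum_\lambda\frac\Delta{\lambda^2}\sum_{\bp}\ \sup_\xi\ (\text{the integrand of }I_g),
\end{equation}
where the supremum is over those $\xi$ for which a chosen basis belonging to $\bp$ is good.

Express $\bu$ and $\bv$ in that basis. Wedge products and the kernel $\mathbf L$ are unchanged. We have $k=\bp\wedge\bv$ and $q=\bp\wedge\bu$, and
$$
|\bp|_\lambda\ll R,\qquad|\bv|_\lambda\ll V,\qquad|\bu|_\lambda\ll U .
$$
After smooth cutoffs are inserted, the weights $\phi$ and $w$ are test functions of $(v_1/\lambda,\lambda v_2)/V$ and $(u_1/\lambda,\lambda u_2)/U$ respectively, uniformly in $\bp$ and $\xi$. Expanding them in Fourier series removes their dependence on $\bp$ and $\xi$ at a cost $\prec1$. Fixing $\bp$ modulo $\ell$ makes $\ell\mid q$ a condition on $\bu$ alone, at a cost $\ell^2$.

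The sum over $\bp$ in \eqref{unfold} is therefore
\begin{equation}\label{trace}
\prec\ell^2\sup\ \mathrm{tr}(\mathbf B\mathbf A\mathbf L\mathbf A^*\mathbf B^*),
\end{equation}
where
$$
\mathbf B(\bp,\bv)=b^{(g)}(\bp\wedge\bv)\,\zeta_\bv,\qquad \mathbf A(\bv,\bu)=\alpha^{(g)}(\bv\wedge\bu)\,\zeta'_\bu .
$$
The indices are primitive vectors in the three boxes above, and the supremum is over $|\zeta_\bv|,|\zeta'_\bu|\le1$.

\emph{Step 3: the trace.} Extend the sums over $\bp$ in $\mathbf B^*\mathbf B$ and over $\bv$ in $\mathbf A^*\mathbf A$ to all integer vectors, with smooth majorants. This increases both matrices in the positive semidefinite order. Lemma \ref{gram} then gives $\mathbf B^*\mathbf B\le D_1+O_1$ and $\mathbf A^*\mathbf A\le D_2+O_2$, where
$$
\|D_1\|\prec\frac{R^2+KE}g,\quad\|O_1\|_\HS\prec\frac{\lambda KV}g,\quad
\|D_2\|\prec\frac{V^2+N}g,\quad\|O_2\|_\HS\prec\frac{\lambda NU}g .
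$$
The matrices $\mathbf L$ and $\mathbf M=\mathbf A\mathbf L\mathbf A^*$ are positive semidefinite of rank $\ll F^2$. Since $F\ll U$, Lemma \ref{sieve} gives
$$
\|\mathbf M\|_\HS=\|\mathbf L^{1/2}\mathbf A^*\mathbf A\mathbf L^{1/2}\|_\HS\ll\|\mathbf L\|\big(F\|D_2\|+\|O_2\|_\HS\big)\prec\frac\lambda g\cdot\frac{U^2}F(FV^2+NU).
$$
In the same way,
$$
\mathrm{tr}(\mathbf B^*\mathbf B\mathbf M)\ll\big(F\|D_1\|+\|O_1\|_\HS\big)\|\mathbf M\|_\HS\prec\frac\lambda g\big(FR^2+K(EF+V)\big)\|\mathbf M\|_\HS .
$$

Insert this in \eqref{trace} and \eqref{unfold}. The powers of $\lambda$ cancel, and the sum over $g$ is logarithmic. Using $K/R^2=N/Q$ and $FV^2=NS$, we find that
$$
I\prec\ell^2\,\frac{U^2}F\,N(S+U)\Big(F+\frac{N(EF+V)}Q\Big)=\ell^2\,\frac{U^2N^2}F\,\rho .
$$
Since $Z^3U^2N^2/F=Q^4H^2$, the lemma follows from \eqref{cauchy}.
\end{proof}

\subsection{Sums of the second kind}

Denote the variables of $a$ and $\alpha$ by $n_0$ and $d$, and write $h=h_0p_1\cdots p_r$. We first decide which of the primes $p_i$ will form the variable $f$ of Lemma \ref{bilinear}.

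Let $g_1=(d,h_0)$, and let $i\ge0$ be minimal such that
\begin{equation}\label{choice}
F_0:=P_1\cdots P_i\ge\frac{Q^\nu NS^3}{g_1^4Q^2}.
\end{equation}
The right side is $\ll Q^{3\nu-2}S^5$. So $i=0$ in case (a), and $i$ exists in case (b). If $i>0$, minimality gives
\begin{equation}\label{minimal}
F_0\le\frac{Q^{2\nu}NS^3}{g_1^4Q^2}.
\end{equation}
Using (II) if $i=0$, and \eqref{minimal} with \eqref{sizes} if $i>0$, we have in all cases
\begin{equation}\label{gain}
F_0S/N\ll Q^{-\nu}.
\end{equation}

Next put $g_2=(d/g_1,p_{i+1}\cdots p_r)$, $g_3=(n_0,p_1\cdots p_i)$ and $g=g_1g_2g_3$. Fix $g_1,g_2,g_3$ and cancel them, writing
$$
x=\frac d{g_1g_2},\qquad k=\frac{h_0p_{i+1}\cdots p_r}{g_1g_2},\qquad n=\frac{n_0}{g_3},\qquad f=\frac{p_1\cdots p_i}{g_3}.
$$
The summand is now $\cE(nx,fk,q)$, and the variables are linked only by
$$
(x,k)=(n,f)=(q,fk)=(q,g)=1 .
$$
The relevant sizes are
$$
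N'=\frac N{g_1g_2},\qquad F=\frac{F_0}{g_3},\qquad H'=\frac Hg,\qquad S'=\frac Sg .
$$
By Lemma \ref{types}, the coefficients of $x$ and $k$ have types $(N',1)$ and $(H'/F,P/F_0)$. The variable $f\asymp F$ is squarefree. Since $\sum1/g\prec1$, it suffices to show that this part of $\cT$ is $\prec Q^{2-\delta}H'$.

We record two bounds for a single $q$. First, the terms $c_{fk}(nx)/\varphi(fk)$ contribute $\prec QH'$, because $|c_h(x)|\le(x,h)$. Second, the exponential terms with $(x,q)=\ell'$ contribute
\begin{equation}\label{crude}
\prec QH'/\ell'+H'(HP)^{1/2}.
\end{equation}
For this, cancel $\ell'$, use reciprocity, and apply Lemma \ref{fractions} with modulus $q/\ell'$. The conditions $(x,k)=(n,f)=1$ are removed beforehand by M\"obius inversion. A common divisor $e$ shortens both sequences in that lemma by a factor $e$, so the sums over these divisors are logarithmic.

Now remove the condition $(q,g)=1$ by summing $\mu(\ell)$ over $\ell\mid(q,g)$. By the two bounds just given, the terms with $\ell>Q^\delta$ are acceptable. Fix $\ell\le Q^\delta$.

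\medskip
\noindent\textbf{Case 1:} $S'<Q^{-\nu/4}$. The smooth variable $q/\ell$ is longer than $fk$ by a power of $Q$. By Poisson summation it is equidistributed modulo $fk$ with negligible error. As $\cE$ has mean zero, the sum is negligible.

\medskip
\noindent\textbf{Case 2:} $S'\ge Q^{-\nu/4}$. We treat the two terms of $\cE$ separately. By \eqref{gain},
\begin{equation}\label{gain2}
FS'/N'\ll Q^{-\nu},\qquad\text{and hence}\qquad F/N'\ll Q^{-3\nu/4}.
\end{equation}

The sum $c_{fk}(nx)$ depends on $x$ only through $e=(x,fk)$, which divides $f$, and it is at most $e\cdot(n,fk)$ in absolute value. By \eqref{type}, its sum over $x$ is $\prec(n,fk)(N'F)^{1/2}$. So the Ramanujan sums contribute $\prec Q^2H'(F/N')^{1/2}$, which is acceptable.

In the exponential terms, those with $\ell'=(x,q)>Q^\delta$ are acceptable by \eqref{crude}. For $\ell'\le Q^\delta$ we cancel $\ell'$, absorb the condition $(\ell',fk)=1$ into the coefficients, and apply Lemma \ref{bilinear}. Up to factors $Q^{O(\delta)}$, its parameters are $N',F,S'$ and
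$$
U=\Big(\frac{NF_0}S\Big)^{1/2},\qquad V=\frac1{g_1g_2}\Big(\frac{NS}{F_0}\Big)^{1/2},\qquad EF\le P .
$$
By \eqref{gain} we have $F/U\ll Q^{-\nu/2}$ and $U\ll N/S\ll SQ^{2\nu}$, so the lemma applies. Moreover
$$
\rho\ll Q^{O(\delta)}\Big(\frac{FS'}{N'}+\frac FV+\frac{S'V}Q+\frac{N'}Q+\frac{(S'+U)P}Q\Big).
$$

The first term is $\ll Q^{-\nu}$ by \eqref{gain2}. The third is at most $Q^{-\nu/2}$ by \eqref{choice}. The last two are $\ll Q^{2\nu-\eta}$ by \eqref{sizes}.

For the second term, suppose first that $i=0$. Then $F=1$ and $V^2=N'S'\gg S'^2Q^\nu\ge Q^{\nu/2}$. If instead $i>0$, then $F_0g_2\ll P$, and \eqref{minimal} gives
$$
\frac{F^2}{V^2}\ll\frac{F_0P^2g_1^2}{NS}\le\frac{Q^{2\nu}S^2P^2}{Q^2}\le Q^{2\nu-2\eta}.
$$
Thus $\rho\ll Q^{-\nu/4+O(\delta)}$. Taking $\delta$ small completes the proof of Proposition \ref{prop2}.

\section{Proof of Proposition \ref{prop1}}

From \cite[Lemma 1 and its proof]{CLLR} and Plancherel's theorem we have
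\begin{equation}\label{count}
\sum_qW(q/Q)\frac{\varphi^*(q)}{\varphi(q)}\sim AQ,\qquad N_\Phi(Q)\sim A\|\Phi_0\|_2^2\,Q\log Q .
\end{equation}
Here $\varphi^*(q)$ counts the primitive characters modulo $q$, and $A=\widehat W(1)\prod_p(1-p^{-2}-p^{-3})$. All estimates below are uniform in $X$.

\subsection{The comparison sum $\cB$}

Fix a small $\eta>0$. We use two choices of parameters, one for each part of the theorem.

\smallskip
(a) For $2\le\alpha<\frac{12}5-3\eta$, take $r=0$, $\kappa=\eta$, $\mathcal S=\{1\}$, and
$$
H_0=XQ^{-1+\eta},\qquad H_1=Q^{7/5-2\eta}.
$$

(b) For $2\le\alpha\le\frac52-3\eta$, take $r=\lceil10/\eta\rceil$, $\kappa=(1-\eta)/(2r)$ and $\kappa'=\kappa/(10r^2)$. Let $\mathcal S$ be the set of products $p_1\cdots p_r$ of primes with $Q^{\kappa+(i-1)\kappa'}<p_i\le Q^{\kappa+i\kappa'}$, and let
$$
H_0=XQ^{-1-r\kappa+\kappa/4},\qquad H_1=H_0Q^{\kappa/4}.
$$

In both cases
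\begin{equation}\label{lower}
\fp H_0\ge XQ^{-1+\kappa/4}\qquad(\fp\in\mathcal S).
\end{equation}
Put
$$
\sigma=\sum_{\fp\in\mathcal S}\frac1\fp,\qquad \cL=\sum_{H_0<h\le H_1}\frac{\mu^2(h)}{\varphi(h)}=\log\frac{H_1}{H_0}+O(1).
$$
In case (a) we have $\sigma=1$. In case (b), $\sigma\asymp_\eta1$ by Mertens' theorem. Define
$$
\beta_h=\sum_{\substack{g\\H_0<gh\le H_1}}\frac{\mu(g)\mu(gh)}{\varphi(gh)},\qquad
\vartheta_h=\sum_{\substack{\fp h_0=h\\ \fp\in\mathcal S}}\frac{\mu(\fp)}\fp\beta_{h_0}.
$$
Fix a smooth function $G$ with compact support in $\mathbb R\setminus\{0\}$. With $\tau(\chi)$ the Gauss sum, set
$$
\cB(\chi)=\frac{X^{1/2}\tau(\chi)}q\sum_h\vartheta_h\chi(h)\sum_{m\in\mathbb Z}\bar\chi(m)\,G\Big(\frac{mX}{qh}\Big).
$$

We shall use three properties of these coefficients.

First, $h\beta_h$ is a combination of the sequences $1_{(h,g)=1}\mu(h)h/\varphi(h)$, restricted to intervals, with weights $\mu^2(g)/\varphi(g)$. So its dyadic pieces have type $(\,\cdot\,,1)$. Consequently $h\vartheta_h$ is a sum of $\prec1$ sequences of the shape allowed for $b$ in Proposition \ref{prop2}. For these pieces $H\ll Q^{7/5-2\eta}$ in case (a), and $H\ll Q^{3/2-2\eta}$ in case (b).

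Second, in case (b) only $|m|\ll Q^{3\kappa/5}$ occur, so that $(m,\fp)=1$ always.

Third, reducing the fraction $m/h_0$ to lowest terms replaces $\beta$ by
\begin{equation}\label{reduced}
\beta_q(h):=\sum_{(g,q)=1}\beta_{gh}=\frac{\mu(h)}{\varphi(h)}\sum_{\substack{k\mid q\\H_0<kh\le H_1}}\frac{\mu^2(k)}{\varphi(k)},\qquad(h,q)=1 .
\end{equation}
This holds because $\sum_{gg'=k,\,(g,q)=1}\mu(g')=\mu(k)1_{k\mid q}$. From \eqref{reduced}, with sums over $h$ coprime to $q$, we get
\begin{equation}\label{three}
\sum_h\mu(h)\beta_q(h)=\cL,\qquad\frac{\varphi(q)}q\sum_h\varphi(h)\beta_q(h)^2\le\cL,\qquad\sum_h\frac{|\beta_q(h)|}h\prec\frac1{H_0}.
\end{equation}
The second of these uses Cauchy's inequality and $\sum_{k\mid q}\mu^2(k)/\varphi(k)=q/\varphi(q)$.

Finally, for a fixed smooth compactly supported $\Psi$ and $(h,q)=1$, M\"obius inversion gives
\begin{equation}\label{msum}
\sum_{(m,hq)=1}\Psi\Big(\frac{mX}{q\fp h}\Big)=\frac{\fp\varphi(h)\varphi(q)}X\int_{\mathbb R}\Psi+O(Q^\varepsilon).
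\end{equation}

\subsection{The mean square of $\cB$}

Expand $\langle\cB,\cB\rangle$ as a sum over $h,m,h',m'$.

Consider first the terms with $hm'\ne h'm$, for dyadic pieces $h\asymp H$ and $h'\asymp H'$. Fix the signs of $m,m'$ and separate variables. We obtain $1/Z$ times a sum of the form in Lemma \ref{als}, with $x=h|m'|$, $x'=h'|m|$ and $Z=HH'Q/X$. In both cases $Z\ll Q^{9/5}$ and $\fp|m|,\fp|m'|\ll Q^{1/2}$, so the sequences have type $(Z,Q^{1/2})$. These terms therefore contribute $\prec Q^{9/10}$.

The terms with $hm'=h'm$ give, for each $q$, the factor $W(q/Q)\varphi^*(q)/\varphi(q)$ times $X/q$ times the sum of the squared moduli of the coefficients of the distinct fractions $m/h$. A fraction arises from at most $C$ values of $\fp$, because $\fp$ divides its denominator. Here $C=1$ in case (a), and $C$ depends only on $\eta$ in case (b).

By \eqref{msum}, \eqref{three} and \eqref{lower}, a single $\fp$ contributes at most
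$$
\frac X{q\fp^2}\sum_{(h,q)=1}\beta_q(h)^2\sum_{(m,hq)=1}\Big|G\Big(\frac{mX}{q\fp h}\Big)\Big|^2\le\frac{\cL\|G\|_2^2+o(1)}\fp .
$$
With \eqref{count}, this gives
\begin{equation}\label{norm}
\langle\cB,\cB\rangle\le C\sigma AQ\cL\,\|G\|_2^2+o(Q\log Q).
\end{equation}

\subsection{The mixed term}

For $(a,q)=1$, opening the Gauss sum and using the orthogonality relation in the proof of Lemma \ref{als} gives
$$
\sumstar_{\chi\md q}\overline{\tau(\chi)}\chi(a)=\sum_{\substack{cd=q\\(c,d)=1}}\mu^2(c)\varphi(d)\,e\Big(-\frac{a\bar c}d\Big).
$$
Hence, by reciprocity,
\begin{multline}\label{mixed}
\langle\cP,\cB\rangle=\sum_{(c,d)=1}\frac{\mu^2(c)W(cd/Q)}{\varphi(c)\,cd}\sum_{(hmn,cd)=1}\vartheta_h\,\overline G\Big(\frac{mX}{cdh}\Big)\\
\times\Lambda(n)\Phi_0\Big(\frac nX\Big)e\Big(-\frac{nm}{cdh}\Big)e\Big(\frac{nm\bar d}{ch}\Big).
\end{multline}
Write the last factor as $c_{ch}(nm)/\varphi(ch)+\cE(nm,ch,d)$. Accordingly, write $\langle\cP,\cB\rangle=S_0+S_E$.

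\subsection{Evaluating $S_0$}

A prime $n\asymp X$ exceeds both $q=cd$ and $h$, so that $c_{ch}(nm)=\mu(c)c_h(m)$. On the Riemann Hypothesis the sum over primes is $X\widetilde{\Phi}_0(mX/(qh))+O(X^{1/2+\varepsilon})$. This error and the higher prime powers contribute $\prec QX^{-1/2}$, by the bound $|c_h(x)|\le(x,h)$.

Write $m/h$ in lowest terms, with denominator $\fp h_1$. Then $c_h(m)/\varphi(h)=\mu(\fp h_1)/\varphi(\fp h_1)$. We apply \eqref{reduced} and then \eqref{msum}, whose error term is controlled by \eqref{three} and \eqref{lower}. With $J=\int_{\mathbb R}\widetilde{\Phi}_0\overline G$, we get
$$
S_0=J\sum_qW\Big(\frac qQ\Big)\bigg(\frac{\varphi(q)}q\sum_{\substack{cd=q\\(c,d)=1}}\frac{\mu(c)}{\varphi(c)^2}\bigg)\sum_{\substack{\fp\in\mathcal S\\(\fp,q)=1}}\frac1{\varphi(\fp)}\sum_{(h_1,\fp q)=1}\mu(h_1)\beta_q(h_1)+o(Q).
$$
The expression in large parentheses equals $\varphi^*(q)/\varphi(q)$, as one checks on prime powers.

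The prime factors of $\fp$ exceed $Q^\kappa$. We may therefore drop the condition $(\fp,h_1q)=1$ and replace $\varphi(\fp)$ by $\fp$, with an error $\prec Q^{1-\kappa}$. By \eqref{three} and \eqref{count},
\begin{equation}\label{main}
S_0=\sigma AQ\cL J+o(Q\log Q).
\end{equation}

\subsection{Bounding $S_E$}

For each $q$ only $\prec1$ prime powers $n\asymp X$ have a factor in common with $q$. So we may drop the condition $(n,cd)=1$, with an error $\prec Q^{1/2}$.

Restrict to one dyadic piece $h\asymp H$ and to one sign of $m$. Remove the condition $(m,d)=1$ by summing $\mu(\ell)$ over $\ell\mid(m,d)$. Put $m=\ell m'$ and $d=\ell d'$, so that $\cE(nm,ch,d)=\cE(nm',ch,d')$. Absorb the conditions $(h,c\ell)=(m',c)=1$ into the coefficients and separate variables.

The terms with given $c,\ell$ then become $1/(\varphi(c)QH)$ times a sum $\cT$ in which the variables $d'$, $ch$ and $|m'|$ have sizes
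$$
Q'=\frac Q{c\ell},\qquad H'=cH,\qquad M'=\frac{Q'H'}X .
$$
If $c\ell\le Q^{\eta/100}$, the hypotheses of Proposition \ref{prop2} hold for these parameters, with the factor $c$ placed in $b^\flat$. These terms contribute $\prec Q^{1-\delta}$.

If $c\ell>Q^{\eta/100}$, we bound the Ramanujan sums trivially. In the exponential terms we undo the reciprocity, and for each $d'$ we apply Lemma \ref{fractions} with $a=\pm\bar c$ and $Y=QH/\ell$. The contribution of the pair $c,\ell$ is then
$$
\prec\frac Q{c^{5/2}\ell^2}+\frac{(HP)^{1/2}}{c\ell}.
$$
Since $c\ell\ll Q$, the sum of this over $c\ell>Q^{\eta/100}$ is $\prec Q^{1-\eta/100}$. Therefore
\begin{equation}\label{error}
S_E=o(Q).
\end{equation}

\subsection{Conclusion of the proof of Proposition \ref{prop1}}

By Plancherel's theorem we can choose $G$ so that $|J|^2\ge(1-\eta)\|\Phi_0\|_2^2\|G\|_2^2>0$. Suppose that $\cL\gg\log Q$. Then \eqref{norm}, \eqref{main}, \eqref{error} and \eqref{count} give
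$$
\frac{\langle\cP,\cP\rangle}{N_\Phi(Q)}\ge\frac{|\langle\cP,\cB\rangle|^2}{N_\Phi(Q)\langle\cB,\cB\rangle}\ge(1-\eta)\frac\sigma C\cdot\frac\cL{\log Q}-o(1).
$$

In case (a), $\sigma=C=1$ and $\cL/\log Q=\frac{12}5-\alpha-3\eta+o(1)$. Taking $\eta\le\epsilon/5$ proves the first bound for $\alpha\le\frac{12}5-\epsilon$. For larger $\alpha$ that bound is trivial.

In case (b), $\cL/\log Q\to\kappa/4$ and $\sigma/C\gg_\eta1$. Taking $\eta\le\epsilon/3$ proves the second bound. \qed

\section{Proof of Theorem \ref{thm}}

Complex conjugation shows that replacing $\alpha$ by $-\alpha$ has the same effect as replacing $\Phi(x)$ by $\Phi(1/x)$. So we may suppose that $X=Q^\alpha\ge Q^2$. Then $\Phi(1/X)=0$ for large $Q$. For a primitive character of conductor $q\asymp Q$, the explicit formula \cite[\S1]{CLLR} reads
$$
\sum_{\gamma_\chi}\hP(i\gamma_\chi)X^{i\gamma_\chi}=-\cP(\chi)+O(X^{-1/2}\log^2Q).
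$$
By the triangle inequality and \eqref{count},
$$
F_\Phi(Q^\alpha;W)^{1/2}=\big(\langle\cP,\cP\rangle/N_\Phi(Q)\big)^{1/2}+o(1).
$$
The theorem now follows from Proposition \ref{prop1}. \qed

\section{Corollary \ref{cor} and the Barban--Davenport--Halberstam Theorem}

On GRH, Hooley \cite{Hooley} proved the asymptotic formula $XQ\log Q$ for the variance of the primes up to $X$ in progressions to moduli $q\le Q$, in the range $X^{1/2+\epsilon}\le Q\le X$. Harper and Soundararajan \cite{HS} proved unconditionally the lower bound
$$
(1-\epsilon)XQ\big(\log(Q^2/X)-O(\log\log X)\big)
$$
for $X^{1/2}\le Q\le X$. Both results stop at $Q=X^{1/2}$, which is the point $\alpha=2$. Corollary \ref{cor} gives a lower bound of the expected order beyond this point, for smoothed sums.

\begin{proof}[Proof of Corollary \ref{cor}]
By orthogonality, the sum over $a$ is at least
$$
\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}\Big|\sum_n\Lambda(n)\chi(n)\Phi_0\Big(\frac nX\Big)\Big|^2=\frac X{\varphi(q)}\sum_{\chi\ne\chi_0}|\cP(\chi)|^2 .
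$$
Keep only the primitive characters, and insert a weight $W(2q/Q)$ with $0\le W\le1$. The second bound of Proposition \ref{prop1}, applied with $Q/2$ in place of $Q$, together with \eqref{count}, gives the result.
\end{proof}

\end{document}
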